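\documentclass[aps,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Proof of two transitions in the three-state Potts model on the centered triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-state Potts model on the centered triangular lattice has a coupling $K$ between triangular sites and a coupling $J$ to the centered sites. Numerical work by Fu, Guo and Bl\"ote indicates two transitions as a function of $K$. We prove that there are at least two, for every finite $J$. The ferromagnetic and antiferromagnetic phases are separated by an explicit interval, starting at $K_0=\ln[(e^{2J}+e^J+1)/(e^{3J}+2)]$, in which every periodic Gibbs state has the full permutation symmetry and spin correlations vanish at long distances. This holds for arbitrarily large $|J|$, where the model approaches the critical O(2) loop model. The proof compares an embedded Ising model with site percolation on a random planar graph.
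\end{abstract}
\maketitle

\section{Introduction}

In the Potts model \cite{Potts,Wu} each spin takes one of $q$ values, and the energy of a pair of neighbors depends only on whether they agree. For antiferromagnetic (AF) couplings the behavior is sensitive to the lattice. For $q=3$, numerical studies find a weak first-order transition on the triangular lattice \cite{Adler} and no transition on the honeycomb lattice \cite{Salas}, while low-temperature order has been proved on the diced lattice \cite{KSS}.

The centered triangular lattice is obtained by placing an extra site in each face of the triangular lattice. We consider spins $\sigma_i\in\{1,2,3\}$ with
\begin{equation}
H/k_{\rm B}T=-K\sum_{\langle i,j\rangle}\delta_{\sigma_i\sigma_j}
-J\sum_{[k,l]}\delta_{\sigma_k\sigma_l}\,,
\end{equation}
where $\langle i,j\rangle$ runs over the triangular edges and $[k,l]$ over the edges from a center to a corner. Fu, Guo and Bl\"ote \cite{FGB} studied this model by transfer-matrix and Monte Carlo methods. They concluded that a disordered phase lies between the ferromagnetic and AF phases for every finite $J$. They also mapped the limits $J\to\pm\infty$ on the honeycomb O(2) loop model \cite{N82}.

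To our knowledge that conclusion has not been proved. The difficulty is to exclude order at large $|J|$, where the model is nearly critical and high-temperature criteria fail. The closest rigorous results concern the limiting loop model. It has loops on arbitrarily large scales for edge weights $1/\sqrt2\le x\le1$, as shown by Glazman and Manolescu \cite{GM} for $x=1$, by Glazman and Lammers \cite{GL} for the whole range, and by Glazman, Harel and Zelesko \cite{GHZ} for all loop weights in $[1,2]$. At finite $J$ the domain walls branch, so the loop and height representations used in those works do not exist.

Here we prove that an intermediate phase without long-range order exists for every finite $J$. We use the Ising embedding familiar from cluster algorithms \cite{Wolff,WSK}. The strategy of excluding order through the non-coexistence of planar clusters comes from Refs.~\cite{Sheffield,Lammers,GL}, and its application to conditioned measures from Ref.~\cite{GHZ}. The main new step is the growth process of Sec.~\ref{growth}, which yields a planar percolation problem in spite of the branch points.

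\section{Definitions and tools}
\label{tools}

The centered spins are independent once the triangular spins are given, and we sum them out. From here on, ``site'' means triangular site, and $\Lambda$ is a finite hexagonal set of sites. A Gibbs state is \emph{periodic} if it is invariant under two independent translations. A spin value \emph{percolates} if there is an infinite connected set of sites with that value.

All Boltzmann weights are positive, so Gibbs states have \emph{finite energy}: changing the spins in a fixed finite set maps an event of positive probability to an event of positive probability. We use the following standard results.
\begin{enumerate}
\item[(i)] A periodic Gibbs state is a mixture of ergodic periodic Gibbs states (Ref.~\cite{Georgii}, Ch.~14).
\item[(ii)] For almost every configuration $\sigma$ of a Gibbs state, the distribution in $\Lambda$ with boundary condition $\sigma$ converges, as $\Lambda$ grows, to a tail-trivial Gibbs state. The original state is the average of these limits (Ref.~\cite{Georgii}, Ch.~7).
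\item[(iii)] In a ferromagnetic Ising model with arbitrary fields, increasing functions are positively correlated. This is the FKG inequality \cite{FKG}.
\item[(iv)] A periodic site percolation with finite energy has at most one infinite cluster \cite{BK}. In a periodic random graph on the sites, with edges of bounded length, no component has three or more ends \cite{BK,BLPS}. That is, deleting a finite set never splits a component into three or more infinite pieces. Both statements hold almost surely.
\item[(v)] If changing one neighbor always changes the conditional distribution of a spin by less than $1/6$ in total variation, then the Gibbs state is unique and correlations decay exponentially. This is Dobrushin's criterion (Ref.~\cite{Georgii}, Ch.~8).
\end{enumerate}

\section{Phase diagram in the $(K,J)$ plane}

With $t=e^J$, a triangle carrying one, two or three distinct values has weight \cite{FGB}
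\begin{equation}
W_{111}=e^{3K/2}(t^3+2),\qquad W_{112}=e^{K/2}(t^2+t+1),\qquad W_{123}=3t .
\end{equation}
Define
\begin{equation}
K_0=\ln\frac{t^2+t+1}{t^3+2},\qquad
x=\frac{W_{112}}{W_{111}}=e^{K_0-K},\qquad
\rho^2=\frac{W_{111}W_{123}^2}{W_{112}^3}=\frac{9t^2(t^3+2)}{(t^2+t+1)^3}.
\end{equation}
Up to a constant, a configuration then has weight
\begin{equation}
x^{N_{\ne}}\,\rho^{N_{123}},
\label{weight}
\end{equation}
where $N_{\ne}$ counts edges between unequal spins and $N_{123}$ counts triangles with three different spins. This is the triangular Potts model with two- and three-spin interactions \cite{SG,EW}.

The parameter $\rho>0$ depends only on $J$ and tends to zero for $J\to\pm\infty$. It satisfies $\rho^2<9/7$, because
\begin{equation}
(t^2+t+1)^3-7t^2(t^3+2)=t^4(t-2)^2+2t^4+t(7t^2-8t+3)+1>0 .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For every finite $J$ there are the following three regions.}
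\begin{enumerate}
\item \emph{Ferromagnetic region. If $K\ge K_0+5/2$, then for each of the three values there is a translation-invariant Gibbs state in which every spin takes that value with probability above $4/5$.}
\item \emph{Intermediate region. If}
\begin{equation}
K_0\le K\le K_0+\rho^{12}/900,
\label{window}
\end{equation}
\emph{then every periodic Gibbs state $\mu$ is invariant under all permutations of the three values, and $\mu(\sigma_i=\sigma_j)\to1/3$ as $|i-j|\to\infty$. If in addition $\rho\le1$, no value percolates.}
\item \emph{AF region. If $K\le-2|J|-22$, then for each of the six proper three-colorings of the triangular lattice there is a periodic Gibbs state in which every spin agrees with that coloring with probability above $4/5$.}
\end{enumerate}

Consider the maximal interval of $K$ that contains $K_0$ and on which all periodic Gibbs states are permutation invariant. By the theorem its end points obey
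\begin{equation}
-2|J|-22\le K_-\le K_0<K_0+\rho^{12}/900\le K_+\le K_0+5/2 .
\label{two}
\end{equation}
Symmetry breaking therefore sets in at two distinct finite couplings.

Parts 1 and 3 are Peierls estimates, of the kind used in Refs.~\cite{EW,KSS}, and are proved in Sec.~\ref{ordered}. The remaining subsections prove part 2.

\subsection{The ordered phases}
\label{ordered}

For part 1, fix all spins outside $\Lambda$ to 1. The spin differences modulo 3 form a divergence-free flow on the dual honeycomb lattice, and the weight (\ref{weight}) factorizes over the connected components of its support. A connected set of $n$ edges supports at most two nowhere-zero flows and has at most $2n/3$ trivalent vertices. Erasing the flow on this set shows that it occurs as a component with probability at most $2x^n(9/7)^{n/3}\le2(1.09x)^n$.

A connected set of $n$ edges containing a given edge is the projection of an $n$-edge subtree of the 3-regular tree containing a given edge. These subtrees have generating function $zC^4$, where $C=1+zC^2$. It equals 4 at $z=1/4$, so there are at most $4^{n+1}$ such sets.

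If $\sigma_i\ne1$, some component with $n\ge6$ edges surrounds $i$. It crosses one of the first $n$ edges of a fixed lattice half-line from $i$. Thus, for $x\le e^{-5/2}$,
\begin{equation}
P(\sigma_i\ne1)\le8\sum_{n\ge6}n\,(4.36x)^n\le8\sum_{n\ge6}n\,(0.36)^n<1/5 .
\end{equation}
Taking a subsequential limit in $\Lambda$ and averaging over translations proves part 1.

For part 3, fix a proper coloring outside $\Lambda$ and put $\epsilon=e^{-11}$. Then
\[
W_{112}/W_{123}\le e^{K/2+|J|}\le\epsilon,\qquad
W_{111}/W_{123}=\rho^2(W_{112}/W_{123})^3\le\epsilon .
\]
Call a triangle regular if its three spins differ. A regular triangle extends to exactly one proper coloring, and regular triangles with a common edge extend to the same one. A contour is a connected component of the union of the closed irregular triangles. A spin that disagrees with the boundary coloring lies on or inside an outermost contour $\gamma$.

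In each component of the complement of $\gamma$, the triangles touching $\gamma$ are regular and are linked through common edges. They thus belong to one coloring. Permute the values in each bounded component so that this becomes the boundary coloring, and put the boundary coloring on $\gamma$. The $n$ triangles of $\gamma$ become regular, and all other weights are unchanged. The operation can be inverted if the original spins on the at most $2n+1$ sites of $\gamma$ are known. Hence $\gamma$ occurs as an outermost contour with probability at most $3^{2n+1}\epsilon^n$.

A triangle touches 12 others, so at most $(12e)^n\le33^n$ contours of size $n$ contain a given triangle. A contour on or around $i$ contains one of the first $n+1$ sites of a half-line from $i$. The probability that $\sigma_i$ disagrees with the boundary coloring is therefore at most
\begin{equation}
18\sum_{n\ge1}(n+1)(297\epsilon)^n<1/5 .
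\end{equation}
Taking a limit and averaging over the translations that preserve the coloring proves part 3.

\subsection{Mapping on a diluted Ising model}
\label{ising}

We first dispose of part 2 for $\rho>1$. Changing one neighbor multiplies the three conditional weights of a spin by factors between $e^{-h}$ and $e^{h}$, where $h=|\ln x|+2|\ln\rho|$. The conditional distribution then changes by at most $h/2$ in total variation. For $\rho>1$, Eq.~(\ref{window}) gives $h\le(9/7)^6/900+\ln(9/7)<1/3$, so (v) applies.

From now on we assume $\rho\le1$ and Eq.~(\ref{window}), so that
\begin{equation}
0\le1-x\le\rho^{12}/900 .
\label{small}
\end{equation}
By (i) it suffices to treat an ergodic periodic Gibbs state $\mu$. The existence of each type of infinite cluster considered below then has probability 0 or 1.

Name the three values $+$, $-$ and $0$, in any order, and condition on the set $Z$ of sites with value 0. The other spins form a ferromagnetic Ising model with two kinds of factors:
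\begin{enumerate}
\item Each edge outside $Z$ contributes $x$ if its spins differ.
\item Each triangle with exactly one site in $Z$ contributes $\rho$ if its other two spins differ. We call this factor a \emph{bond} between those two sites, and the site in $Z$ its \emph{apex}.
\end{enumerate}

Let $\nu_\sigma$ be the tail-trivial Ising state that (ii) assigns to $\sigma$. It satisfies the FKG inequality. For a function $f$ of the Ising spins, let $\bar f$ denote $f$ composed with the exchange of $+$ and $-$. We write
\begin{equation}
+\preceq-\quad\mbox{if}\quad\nu_\sigma(f)\le\nu_\sigma(\bar f)
\end{equation}
for $\mu$-almost every $\sigma$ and all local $f$ that increase with the set of $+$ sites. This defines $k\preceq l$ for any two distinct values, the third value being the frozen one. If $k\preceq l$ and $l\preceq k$, then $\mu$ is invariant under the exchange of $k$ and $l$.

\subsection{A planar percolation model}
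\label{planar}

Put $\theta=\rho^6/5$. Independently of each other and of the spins, let the sites receive an \emph{open mark} with probability $\theta$, a \emph{closed mark} with probability $\theta$, and no mark otherwise. Only the marks on $+$ sites are used.

A \emph{terminal} of a $+$ site $v$ is a neighbor $u$ that is not $+$, such that some triangle containing $v$ and $u$ has $+$ as its third spin. The terminals are thus the end sites of the arcs of non-$+$ sites in the ring of six neighbors of $v$. One arc gives at most two terminals, and three arcs give three. Two arcs have total length at most four. Hence $v$ has at most three terminals, unless its ring reads
\begin{equation}
(+,*,*,+,*,*),\qquad *\in\{0,-\},
\label{four}
\end{equation}
in which case it has four.

We define a graph $G$ whose vertices are the non-$+$ sites and the marked $+$ sites. It contains all lattice edges between these vertices. In addition, for each unmarked $+$ site $v$, it contains an edge between any two terminals of $v$ that are consecutive in their cyclic order around $v$. These additional edges can be drawn in a thin neighborhood of the lattice edges from $v$ to its terminals. Thus $G$ is planar and has edges of bounded length. It depends only on which sites are $+$ and which sites are marked.

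A vertex of $G$ is \emph{open} if it has value 0 or is a $+$ site with an open mark. Otherwise it is \emph{closed}. We denote the subgraph of open vertices by $G(+,0)$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $0\preceq-$, then $G(+,0)$ has no infinite component. In particular, the value $0$ does not percolate.}

\medskip\noindent\emph{Proof.} We first show that, almost surely, deleting a finite set from $G(+,0)$ leaves at most two infinite components. Otherwise there are a finite set $D$ and a hexagon $\Lambda\supset D$ such that, with positive probability, three infinite components of $G(+,0)\setminus D$ meet $\Lambda$.

Inside $\Lambda$, change every $-$ into 0 and give every $+$ site an open mark. The set of $+$ sites is unchanged, and all sites of $\Lambda$ become open vertices. No open connection is lost, because a newly marked site is adjacent to all its terminals. Nothing changes beyond the neighbors of $\Lambda$. By finite energy, $G(+,0)$ thus has a component with at least three ends with positive probability. This contradicts (iv).

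The rest of the proof is the arc-splitting argument of Ref.~\cite{GHZ}. Condition on the set of $+$ sites, on the set of marked sites, and on the tail-trivial state of the Ising model formed by the values $0$ and $-$. Then $G$ is fixed, and the states of its vertices are distributed as the product of that Ising state and fair coins. This measure is tail trivial and satisfies the FKG inequality. Since $0\preceq-$, the open set is stochastically dominated by the closed set.

Suppose that an infinite open component has positive probability, and hence probability one. Draw a large circle that avoids the vertices and crosses the edges at finitely many points. An \emph{open arm} from such a point is an infinite path that starts along the crossing edge, stays outside the circle, and visits only open vertices. Closed arms are defined in the same way.

Let $a(I)$ be the probability that no open arm starts from the arc $I$. The FKG inequality gives $a(I\cup I')\ge a(I)a(I')$. A single crossing point has $a\ge1/2$, since a vertex is open with probability at most $1/2$. We take the circle so large that $a<14^{-6}$ for the whole circle.

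Go around the circle, ending an arc as soon as its value of $a$ drops below $1/7$. Every arc, including the unfinished remainder, has $a\ge1/14$. Therefore at least six arcs are completed. Each has an open arm with probability above $6/7$, and by domination the same holds for closed arms.

With positive probability, arcs 1, 3, 5 then have open arms and arcs 2, 4, 6 have closed arms. By planarity the closed arms separate the three open arms outside the circle. This contradicts the first part of the proof. \hfill$\square$

\subsection{A growth process}
\label{growth}

We now show that the $+$ spins can order only if $G(+,0)$ percolates. The usual random-cluster representation does not give this. If the ring of a $+$ site reads
\begin{equation}
(+,0,-,+,0,-)
\label{pin}
\end{equation}
in either direction, a random cluster can pass through that site, although $G$ has no edge across it joining the two 0 terminals. Such edges would be needed along both diagonals of (\ref{four}), and would destroy planarity. We instead use the neighboring $-$ spins to cancel the influence that would pass through the site.

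\medskip\noindent\textbf{Lemma 2.} \emph{If the value $+$ does not percolate, or if $G(+,0)$ has no infinite component, then $+\preceq-$.}

\medskip\noindent\emph{Proof.} Fix $Z$ and the spins outside $\Lambda$.

\emph{Step 1: units and coins.} Call a site outside $Z$ a \emph{gate} if exactly two of its neighbors are in $Z$, and these two are opposite. A gate lies in two triangles that avoid $Z$, which we call gate triangles. In each of them, both sides meeting the gate carry a bond. A gate triangle thus carries two or three bonds. If it carries two, its only gate is the site common to both bonds. We call that site the middle, and the other two the ends.

We partition the Ising factors into \emph{units} of three types:
\begin{itemize}
\item[E:] the factor $x$ of one edge;
\item[T:] the two or three bonds on the sides of a gate triangle;
\item[B:] a single bond that is not on a side of a gate triangle.
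\end{itemize}
This is a partition because an edge carrying a bond borders at most one triangle that avoids $Z$.

Each unit has one coin at each of its sites. The coins are independent of each other and of the Ising spins. They succeed with probability $\sqrt{1-x}$ for type E, $1-\rho$ for type B, and $1-\rho^2/2$ for type T.

\emph{Step 2: growth rules.} Initially the \emph{active} sites are the $+$ sites outside $\Lambda$. A unit containing an active site activates further sites according to the following rules, using its own coins.
\begin{enumerate}
\item An E unit activates its other site if that site is $+$ and both coins succeed.
\item A B unit activates its other site if that site is $+$ and the coin there succeeds.
\item A T unit activates all its inactive sites together if they are all $+$ and all their coins succeed.
\item A two-bond T unit whose middle is active activates an end if that end is $+$ and the coin there succeeds.
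\end{enumerate}
The rules are monotone in the active set. The final active set $A$ is therefore the smallest set that contains the initial one and to which no rule adds a site.

\emph{Step 3: the inactive spins favor $-$.} The event $A=S$ consists of two conditions. The first is that $S$ can be grown by steps within $S$. The second is that no rule adds a site to $S$. The first involves only spins in $S$, which must all be $+$, and the two conditions involve disjoint sets of coins.

Given $A=S$, the weight of the inactive spins is thus a product over units. A unit without active sites keeps its Boltzmann factor. A unit with both active and inactive sites contributes its Boltzmann factor times the probability that it activates nothing. These contributions are listed below, in the order $(+),(-)$ or $(++),(+-),(-+),(--)$ of the inactive spins. Here $c=1-(1-\rho^2/2)^2\le\rho^2$.
\begin{center}
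\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
unit & active & inactive & contribution\\
\hline
E & one site & other site & $x,\ x$\\
B & one site & other site & $\rho,\ \rho$\\
T, three bonds & two sites & third site & $\rho^2/2,\ \rho^2$\\
T, three bonds & one site & two sites & $c,\ \rho^2,\ \rho^2,\ \rho^2$\\
T, two bonds & middle, at most one end & each inactive end & $\rho^2/2,\ \rho$\\
T, two bonds & both ends & middle & $\rho^2/2,\ \rho^2$\\
T, two bonds & one end & middle, other end & $c,\ \rho,\ \rho^2,\ \rho$\\
\hline
\end{tabular}
\end{center}
In every row, changing a spin from $-$ to $+$ does not increase the contribution. Moreover, all inactive Ising spins outside $\Lambda$ are $-$. The conditional distribution of the inactive spins in $\Lambda$ is therefore a zero-field Ising ferromagnet multiplied by a decreasing function.

Let $F\subset\Lambda$, and let $f$ be the indicator of an increasing event of the spins in $F\setminus Z$. The zero-field expectations of $f$ and $\bar f$ are equal. If $S\cap F=\emptyset$, the FKG inequality then shows that $f-\bar f$ has nonpositive expectation given $A=S$. Summing over $S$ gives
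\begin{equation}
\langle f-\bar f\,\rangle_\Lambda\le P_\Lambda(A\cap F\ne\emptyset).
\label{bound}
\end{equation}

\emph{Step 4: marks from coins.} By Eq.~(\ref{small}), the probability that some E coin at a site $v\notin Z$ succeeds is at most $6\sqrt{1-x}\le\theta$.

The site $v$ lies on at most two bonds for each arc of $Z$ sites in its ring. With three arcs it belongs to six B units and no T unit. With at most one arc it lies on at most two bonds. With two arcs it lies on four bonds, and in at most two triangles that avoid $Z$. In the last two cases it belongs to at most four units of type B or T, and at most two of these are of type T. The probability that \emph{all} coins at $v$ fail is hence at least
\begin{equation}
(1-\theta)\min\{\rho^6,\ \rho^2(\rho^2/2)^2\}\ge\frac45\cdot\frac{\rho^6}{4}=\theta .
\end{equation}

Using the coins at $v$ and an additional uniform random number, we can therefore generate the mark of $v$ with the probabilities of Sec.~\ref{planar}, in such a way that
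\begin{itemize}
\item the mark is open whenever an E coin at $v$ succeeds;
\item the mark is closed only if all coins at $v$ fail.
\end{itemize}
Different sites use different coins, and the distribution of the marks does not depend on $Z$. The marks are thus independent of each other and of $\sigma$, as required.

\emph{Step 5: the growth follows open paths.} Let $v\in\Lambda$ be active. It has a successful coin, so its mark is not closed. Let $O(v)$ consist of its terminals of value 0, together with $v$ itself if $v$ has an open mark. We claim that $O(v)$ is connected in $G(+,0)$.

This is clear if $v$ has an open mark, or is unmarked with at most three terminals. For an unmarked site with four terminals, it can fail only if exactly two terminals have value 0 and these are not consecutive. That is the pattern (\ref{pin}). In this pattern $v$ is a gate, so it was not activated by rule 2 or 4. Each of its gate triangles contains a $-$ spin, which excludes rule 3. Rule 1 would have given it an open mark. This contradiction proves the claim.

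Every newly activated site is joined to a previously active one by a chain of one or two links between active sites. A link is either an edge whose two E coins succeed, or a bond. Consider a link between $v,w\in\Lambda$. In the first case $v$ and $w$ are adjacent open vertices of $G$. In the second case the apex of the bond belongs to both $O(v)$ and $O(w)$.

It follows that $A\cap F\ne\emptyset$ implies both a $+$ path from $F$ to the outside of $\Lambda$, and a path in $G(+,0)$ from within distance 1 of $F$ to within distance 2 of the outside of $\Lambda$.

Now average over $Z$ and the outside spins with respect to $\mu$, and let $\Lambda$ grow. Under either hypothesis of the lemma, the mean of the right-hand side of Eq.~(\ref{bound}) tends to zero. The left-hand side converges almost surely to $\nu_\sigma(f-\bar f)$, which is therefore nonpositive. There are only countably many choices of $F$ and $f$, and the lemma follows. \hfill$\square$

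\subsection{The intermediate phase}

Periodicity and finite energy alone allow two values to percolate simultaneously \cite{HM}. They do not allow three. The argument is topological, in the spirit of Ref.~\cite{BK91}.

\medskip\noindent\textbf{Lemma 3.} \emph{At least one value does not percolate.}

\medskip\noindent\emph{Proof.} For every finite set $D$, each value has at most one infinite cluster in the complement of $D$. Otherwise, filling $D$ with a different value would contradict (iv).

Suppose that all three values percolate. Choose $\Lambda$ so that it meets all three infinite clusters with probability above $3/4$. Deleting $\Lambda$ cuts off only finitely many sites of these clusters from infinity. By periodicity we can thus choose a translate $\Lambda'$ by a long period such that the following holds with probability above $1/2$: neither hexagon cuts off a site of an infinite cluster lying in the other.

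With positive probability, each value then has an infinite path from $\Lambda$ that avoids $\Lambda'$, and one from $\Lambda'$ that avoids $\Lambda$. Its unique infinite cluster in the complement of $\Lambda\cup\Lambda'$ is then adjacent to both hexagons. Inside a sufficiently large third hexagon, this cluster contains a connected set adjacent to $\Lambda$, to $\Lambda'$, and to the exterior of the third hexagon. Contracting these three sets, the two hexagons and the exterior exhibits the complete bipartite graph $K_{3,3}$ as a minor of the triangular lattice. This contradicts planarity. \hfill$\square$

\medskip
We can now prove part 2 of the theorem. By Lemma 3 we may assume that the value 3 does not percolate. We apply Lemmas 1 and 2 alternately.
\begin{enumerate}
\item Lemma 2 with $(+,-,0)=(3,2,1)$ gives $3\preceq2$.
\item Lemma 1 with $(+,-,0)=(1,2,3)$ shows that $G(1,3)$ has no infinite component.
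\item Lemma 2 with $(+,-,0)=(1,2,3)$ gives $1\preceq2$.
\item Lemma 1 with $(+,-,0)=(3,2,1)$ shows that the value 1 does not percolate.
\end{enumerate}
The same steps with 1 and 2 exchanged show that the value 2 does not percolate. Lemma 2 now gives $k\preceq l$ for all $k\ne l$, so $\mu$ is invariant under all permutations.

For the correlations, let $s_i=1,-1,0$ when $\sigma_i=+,-,0$, and let $C_i$ be the cluster of equal spins containing $i$. Use the random-cluster representation \cite{ES} of the Ising model of Sec.~\ref{ising} in $\Lambda$. The random cluster of $i$ is contained in $C_i$, and it can be flipped at no cost if it stays inside $\Lambda$. Hence
\[
|\mu(s_is_j)|\le\mu(j\in C_i\mbox{ or }C_i\not\subset\Lambda).
\]
The sum of $s_is_j$ over the three choices of the frozen value is $3\delta_{\sigma_i\sigma_j}-1$. Since $C_i$ is almost surely finite, letting $\Lambda$ grow yields
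\begin{equation}
|\mu(\sigma_i=\sigma_j)-1/3|\le\mu(j\in C_i)\to0\qquad\mbox{as }|i-j|\to\infty .
\end{equation}
This completes the proof of the theorem.

\section{Conclusion}

For every finite $J$, the three-state Potts model on the centered triangular lattice has a ferromagnetic region, an AF region, and an interval between them in which no periodic Gibbs state breaks the permutation symmetry. A direct transition from one of these ordered regions to the other is thereby excluded at all finite $J$, and the existence of two transitions, inferred numerically in Ref.~\cite{FGB}, is established. Equation~(\ref{two}) also confines the upper transition to a strip of $J$-independent width along the curve $K_0(J)$.

In the form (\ref{weight}), $-\ln\rho$ is a core energy for $Z_3$ vortices. Its effect has been studied numerically on the square lattice \cite{BR}. Our result shows that on the triangular lattice no finite positive core energy produces long-range order by itself. This extends the absence of order known for the vortex-free model at $x=1$ \cite{GM,GL,GHZ} to all vortex fugacities $0<\rho\le1$.

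Several parts of the numerical picture remain unproved. The interval (\ref{window}) is exponentially narrow in $|J|$, whereas the intermediate phase found in Ref.~\cite{FGB} has a width of order $|J|$. For small $\rho$ we obtain the decay of correlations, but neither a rate nor uniqueness of the Gibbs state. We have also not shown that there are exactly two transitions, or determined their order.

\end{document}
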